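\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,hyperref}

\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\An}{\mathrm{An}}
\newcommand{\PrL}{\mathrm{Pr}}
\newcommand{\BG}{\mathrm BG}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
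\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}

\title{Representability of Galois extensions\\ beyond dualizable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keidar proved that faithful Galois extensions with a dualizable group $G$, in a presentably symmetric monoidal $\infty$-category $\cC$, are classified by colimit-preserving symmetric monoidal functors $\An^{\BG}\to\cC$. We study this correspondence for arbitrary $G$. Over a Noetherian ring we prove it for all groups of finite type, and show that faithfulness is automatic. If the ring contains a field, no other group admits a Galois extension, which gives a classification with no hypothesis on the group or on the extension. For general $\cC$, we show that $G$ must be dualizable as soon as one extension satisfies descent or is stable under base change.
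\end{abstract}

\tableofcontents

\section{Introduction}

A commutative algebra $R$ over a commutative ring $\Lambda$, with an action of a finite group $G$, is a Galois extension in the sense of~\cite{CHR} when the maps
\[
\Lambda\longrightarrow R^{hG},\qquad R\otimes_\Lambda R\longrightarrow R^G
\]
to the fixed points and to the functions on $G$ are isomorphisms. Such an extension amounts to a fiber functor on the representations of $G$~\cite[Theorem~3.2]{DM}.

Rognes carried the definition over to ring spectra and topological groups~\cite{Rog}. Barthel, Carmeli, Schlank and Yanovski then replaced $\BG$ by an arbitrary anima $A$. Let $\cC$ be a presentably symmetric monoidal category.\footnote{All categories are $\infty$-categories, and all gradings are homological.} For a map $f$ of animae we write $f_!\dashv f^*\dashv f_*$ for the functors on $\cC$-valued local systems, and the map $A\to\mathrm{pt}$ is called $A$. The anima of paths between $a,b\in A$ is $P_{ab}$. The constant colimit and limit of $X\in\cC$ over an anima $P$ are $X[P]$ and $X^P$, and $X^\vee=\hom(X,\one)$.

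\begin{definition}[{\cite[Definition~2.25]{BCSY}}]
A local system $R\in\CAlg(\cC)^A$ is an \emph{$A$-Galois extension} if:
\begin{enumerate}[label=(G\arabic*)]
\item The unit $\one\to A_*R$ is an isomorphism.
\item For all $a,b\in A$, the map $R_a\otimes R_b\to R_a^{P_{ab}}$ given by transport and multiplication is an isomorphism.
\end{enumerate}
We call $R$ \emph{faithful} if the functors $R_a\otimes-$ are jointly conservative. The anima of faithful $A$-Galois extensions is $\Gal_A(\cC)$.
\end{definition}

A local system $Q$ of cocommutative coalgebras is \emph{coGalois} if the dual maps $A_!Q\to\one$ and $Q_a[P_{ab}]\to Q_a\otimes Q_b$ are isomorphisms~\cite{Kei}. Put
\[
\Fib_A(\cC)=\Map_{\CAlg(\PrL)}(\An^A,\cC).
\]
If $\cC$ is an algebra over $\cB\in\CAlg(\PrL)$, this is also the anima of $\cB$-algebra maps $\cB^A\to\cC$. We usually take $\cB=\cC$, and call its points $F\colon\cC^A\to\cC$ \emph{fiber functors}. Let $\triv_A$ be the local system $a\mapsto a_*\one$ of commutative algebras in $\cC^A$, and set
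\[
\Theta(F)=F^A(\triv_A)\in\CAlg(\cC)^A .
\]
For $c\in A$, the \emph{trivial extension} $\triv_c=\Theta(c^*)$ has values $\one^{P_{ca}}$. The anima $A$ is \emph{$\cC$-$\Omega$-dualizable} if every $\one[P_{ab}]$ is dualizable. Our starting point is the following result.

\begin{theorem}[{Keidar~\cite[Theorems~A$'$ and~A]{Kei}}]\label{thm:keidar}
For every anima $A$, sending $F$ to $Q=(F(a_!\one))_{a\in A}$ identifies $\Fib_A(\cC)$ with the anima of $A$-coGalois extensions. If $A$ is $\cC$-$\Omega$-dualizable, then $\Theta\colon\Fib_A(\cC)\to\Gal_A(\cC)$ is an isomorphism.
\end{theorem}

Dualizability is a standing hypothesis in~\cite{Rog,Kei}, and it holds in the chromatic applications of~\cite{Kei2}. Over ordinary rings it is very restrictive. Already over $\mathbb F_p$ it excludes the animae $K(\ZZ/p,n)$, $K(\ZZ,n+1)$ and $S^n$ for all $n\ge2$. We ask what becomes of the second assertion of Theorem~\ref{thm:keidar} without it. Our proofs use only the first assertion.

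\subsection{Main results}

There are two questions. One is whether Galois extensions form a corepresentable functor of $\cC$. The other is whether $\Theta$ classifies them in a given $\cC$. We show that dualizability is exactly what the first requires, while the second holds in much greater generality.

\subsubsection*{Corepresentability}

\begin{alphthm}[Theorem~\ref{thm:universal}]\label{thm:A}
Let $\cC\in\CAlg(\PrL)$, let $A$ be any anima and let $R\in\CAlg(\cC)^A$. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item Every map $\cC\to\cC'$ in $\CAlg(\PrL)$ sends $R$ to a Galois extension.
\item $R$ satisfies descent: $\cC\to\lim_{a\in A}\Mod_{R_a}(\cC)$ is an isomorphism.
\item $R$ is a faithful Galois extension, and each $R_a[P_{ab}]$ is a dualizable $R_a$-module.
\item $R\simeq\Theta(F)$ for a fiber functor $F$ such that each $F(a_!\one)$ is dualizable.
\end{enumerate}
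The map $\Theta$ identifies the anima of such $F$ with the anima of such $R$. If $A$ is connected and one such $R$ exists, then $A$ is $\cC$-$\Omega$-dualizable.
\end{alphthm}

When $A$ is $\cC$-$\Omega$-dualizable, the dualizability conditions in (3) and (4) hold automatically. Theorem~\ref{thm:A} then recovers Keidar's classification and Galois descent (\cite[Theorem~3.20]{Kei}; see also~\cite{Mat,BMCSY}). It also shows that Keidar's hypothesis is necessary for the classification to hold in all algebras over a fixed base (Corollary~\ref{cor:sharp}).

\subsubsection*{Categories with a $t$-structure}

In a fixed category, it is enough to test dualizability on truncated objects. By a \emph{$t$-category} we mean a stable $\cC\in\CAlg(\PrL)$ with an accessible, left and right complete $t$-structure such that $\cC_{\le0}$ is closed under filtered colimits, $\cC_{\ge0}$ is closed under tensor products, and $\one$ is connective and truncated.

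An object $Y$ is \emph{$t$-dualizable} if it is bounded below and $Y^\vee\otimes X\to\hom(Y,X)$ is an isomorphism for all truncated $X$. An object $Z$ is \emph{Tor-bounded} if $Z\otimes\cC_{\le0}\subseteq\cC_{\le c}$ for some $c$. Let $\Gal^{\mathrm b}_A(\cC)\subseteq\Gal_A(\cC)$ consist of the extensions with Tor-bounded values.

\begin{alphthm}[Theorem~\ref{thm:t}]\label{thm:B}
Let $\cC$ be a $t$-category with compact unit, and assume that every $\one[P_{ab}]$ is $t$-dualizable. Then
\[
\Theta\colon\Fib_A(\cC)\iso\Gal^{\mathrm b}_A(\cC).
\]
\end{alphthm}

This applies to the derived category of any commutative ring, or of any quasi-compact quasi-separated scheme, as soon as the loop animae of $A$ have finitely generated integral homology in each degree. In particular $A$ may be any $\pi$-finite anima, or any finite complex with finite fundamental groups.

\subsubsection*{Noetherian rings}

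Over a Noetherian ring $\Lambda$ the remaining conditions on the extension can be removed. Write $\cD(\Lambda)$ for its derived category. Let $A_{\mathrm{ft}}\subseteq A$ be the union of the components on which $H_n(\Omega_aA;\Lambda)$ is a finitely generated $\Lambda$-module for every $n$.

\begin{alphthm}[Theorem~\ref{thm:noetherian}]\label{thm:C}
Let $\Lambda$ be a Noetherian commutative ring and $A$ an anima. Assume that $A=A_{\mathrm{ft}}$, or that $\Lambda$ contains a field. Then every $A$-Galois extension in $\cD(\Lambda)$ is faithful, and
\[
\Theta\colon\Fib_{A_{\mathrm{ft}}}(\cD(\Lambda))\iso\Gal_A(\cD(\Lambda)).
\]
\end{alphthm}

Thus, over a Noetherian ring containing a field, all solutions of (G1) and (G2) are classified, for every anima. The main work is to show that (G2) forces $R$ to have Tor-amplitude at most $0$. For finite groups this goes back to~\cite{Rog},~\cite{Bet} and~\cite[Example~5.5]{MM}. In that case $R$ is a perfect module, whereas here it is a priori unbounded in both directions. We exploit the fact that (G2) identifies a tensor product, whose elements have finite rank, with an infinite product. One step adapts an argument of Chase on products of modules~\cite{Cha}; see also~\cite{ZH}.

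\begin{remark}
The map $\Theta$ is not an isomorphism in general, even when it takes values in $\Gal_A(\cC)$. It can fail to be a monomorphism, and it can fail to be surjective on components (Section~\ref{sec:counter}). The first example is over $\ZZ_p$, and shows that the hypothesis of Theorem~\ref{thm:C} cannot be omitted. We do not know whether it can be omitted over $\ZZ$, nor whether Tor-boundedness is automatic over non-Noetherian rings.
\end{remark}

\subsection{Organization}

Section~\ref{sec:general} treats general categories and contains the proof of Theorem~\ref{thm:A}. In Section~\ref{sec:t} we establish duality and descent for truncated objects, and deduce Theorem~\ref{thm:B}. Section~\ref{sec:noeth} proves Theorem~\ref{thm:C} and ends with the counterexamples.

\section{Corepresentability for arbitrary animae}\label{sec:general}

In this section $\cC\in\CAlg(\PrL)$ and $A$ are arbitrary. We first show that fiber functors preserve limits. We then extend the Galois maps to modules, and use them to prove Theorem~\ref{thm:A}.

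\subsection{Fiber functors preserve limits}

The following proof uses the familiar fact that a section is a base change of the diagonal.

\begin{proposition}\label{prop:limits}
Every fiber functor $F\colon\cC^A\to\cC$ has a $\cC^A$-linear left adjoint $F_!$. In particular, $F$ preserves limits and internal homs.
\end{proposition}
\begin{proof}
Identify $\cC^A\otimes_\cC\cC^A$ with $\cC^{A\times A}$, and consider the diagram of $\cC$-algebras
\[
\begin{tikzcd}
\cC^A \ar[r,"\mathrm{pr}_2^*"]\ar[d,"F"'] & \cC^{A\times A}\ar[r,"\Delta^*"]\ar[d,"\id\otimes F"] & \cC^A\ar[d,"F"]\\
\cC\ar[r,"A^*"'] & \cC^A\ar[r,"F"'] & \cC .
\end{tikzcd}
\]
The left square and the outer rectangle are pushouts, hence so is the right square. The left adjoint $\Delta_!$ of $\Delta^*$ is $\cC^{A\times A}$-linear by the projection formula, and base change preserves linear adjunctions. This gives $F_!$. Passing to right adjoints in $F_!(FX\otimes-)\simeq X\otimes F_!(-)$ gives $F\hom(X,-)\simeq\hom(FX,F-)$.
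\end{proof}

\begin{corollary}\label{cor:fiber}
Let $F$ be a fiber functor with coGalois extension $Q$.
\begin{enumerate}[label=(\alph*)]
\item $\Theta(F)\simeq Q^\vee$ in $\CAlg(\cC)^A$, naturally in $F$, and $a^*F_!\one\simeq Q_a$.
\item If $\one^{P_{ab}}\otimes X\simeq X^{P_{ab}}$ for all $b$, then $Q_a^\vee\otimes X\simeq\hom(Q_a,X)$. Here both maps are the canonical ones.
\item $Q^\vee$ is faithful. It is Galois if every $\triv_c$ is Galois.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $a_*X\simeq\hom(a_!\one,A^*X)$, so $F(a_*X)\simeq\hom(Q_a,X)$. Taking $X=\one$ gives the first part of (a), since the comparison $F(Y^\vee)\to F(Y)^\vee$ is lax symmetric monoidal. The second part follows from $\Map(a^*F_!\one,X)\simeq\Map(\one,F(a_*X))$. For (b), apply $F$ to the isomorphism $a_*\one\otimes A^*X\to a_*X$.

For (c), the object $a_!\one$ is a retract of $a_!\one\otimes a_*\one\simeq a_!(\one^{P_{aa}})$. So $Q_a$ is a retract of $Q_a\otimes Q_a^\vee$. A map inverted by all $Q_a^\vee\otimes-$ is therefore inverted by $A_!Q\otimes-\simeq\id$. If every $\triv_c$ is Galois then $\triv_A$ is Galois in $\cC^A$, and $F$ preserves the limits and tensor products in (G1) and (G2).
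\end{proof}

\subsection{The Galois maps on modules}

Let $R\in\CAlg(\cC)^A$. We identify $\lim_a\Mod_{R_a}(\cC)$ with $\Mod_R(\cC^A)$. The functor $X\mapsto A^*X\otimes R$ has right adjoint $A_*$, with unit
\[
u_X\colon X\longrightarrow A_*(A^*X\otimes R).
\]
For an $R_a$-module $N$, transport followed by the action gives a map
\[
\gamma_{N,b}\colon N\otimes R_b\longrightarrow N^{P_{ab}} .
\]
Conditions (G1) and (G2) concern $u_\one$ and $\gamma_{R_a,b}$.

\begin{lemma}\label{lem:maps}
\begin{enumerate}[label=(\alph*)]
\item If $R$ satisfies \textup{(G2)}, then $\gamma_{N,b}$ identifies with the canonical map $N\otimes_{R_a}R_a^{P_{ab}}\to N^{P_{ab}}$.
\item If $\gamma_{N,b}$ is invertible for all $b$, then $A^*N\otimes R\simeq a_*N$ and $u_N$ is invertible.
\item Let $M\in\Mod_R(\cC^A)$. If $\gamma_{M_a,b}$ is invertible for all $a$, then the counit $A_*M\otimes R_b\to M_b$ identifies with the canonical map $A_*M\otimes R_b\to A_*(M\otimes A^*R_b)$.
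\item Let $R=Q^\vee$ for a local system of coalgebras $Q$. Suppose that the canonical maps $X\otimes R_a\to\hom(Q_a,X)$ and $X\otimes R_a\otimes R_b\to\hom(Q_a\otimes Q_b,X)$ are invertible. Then $\hom(-,X)$ sends the coGalois maps of $Q$ to $u_X$ and $\gamma_{X\otimes R_a,b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), write $N\otimes R_b=N\otimes_{R_a}(R_a\otimes R_b)$. In (b), the maps $\gamma_{N,b}$ are the components of the mate $A^*N\otimes R\to a_*N$ of the action. Applying $A_*$ to this mate gives a retraction of $u_N$. In (c), the maps $\gamma_{M_a,b}$ are, after transport, the components of the mate $M\otimes A^*R_b\to b_*M_b$, and $A_*b_*=\id$. Part (d) is the definition of the algebra structure on $Q^\vee$.
\end{proof}

\subsection{Base change and descent}

The next proof follows the strategy of~\cite[Proposition~6.2.1]{Rog}. The point is that it needs dualizability of the path animae only over $R$.

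\begin{proposition}\label{prop:dualizable}
Let $R$ be a Galois extension such that each $R_a[P_{ab}]$ is a dualizable $R_a$-module. Then each $R_b$ is dualizable in $\cC$.
\end{proposition}
\begin{proof}
All the maps $\gamma$ are invertible by Lemma~\ref{lem:maps}(a). Consider the $\cC$-linear left adjoint
\[
\Psi\colon\Mod_{R_b}(\cC)\longrightarrow\Mod_{A^*R_b\otimes R}(\cC^A),\qquad N\longmapsto A^*N\otimes R\simeq b_*N .
\]
Its right adjoint is $A_*$, and it is fully faithful by Lemma~\ref{lem:maps}(b). For $Y\in\cC^A$, multiplication has a mate
\[
A^*R_b\otimes Y\otimes R\longrightarrow b_*(R_b\otimes Y_b),
\]
whose component at $a$ is $\gamma_{R_b\otimes Y_a,a}$ followed by transport. So the image of $\Psi$ contains the free modules, and $\Psi$ is an equivalence. Its inverse $A_*$ is then $\cC$-linear.

Apply this to the module $\hom(A^*R_b,R)$, whose limit is $R_b^\vee$ by (G1). For $X\in\cC$ we get
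\[
X\otimes R_b^\vee\iso\lim_a\big(X\otimes\hom(R_b,R_a)\big)\iso\lim_a\hom(R_b,X\otimes R_a).
\]
The second map is invertible because $R_a\otimes R_b\simeq R_a^{P_{ab}}$ is dualizable over $R_a$. The composite is the canonical map $X\otimes R_b^\vee\to\hom(R_b,X)$ followed by $\hom(R_b,u_X)$. For $X=R_b$ the map $u_X$ is invertible. Thus $R_b\otimes R_b^\vee\simeq\hom(R_b,R_b)$, and $R_b$ is dualizable.
\end{proof}

\begin{theorem}\label{thm:universal}
Conditions \textup{(1)--(4)} of Theorem~\ref{thm:A} are equivalent, and $\Theta$ identifies the anima of fiber functors as in \textup{(4)} with the anima of such $R$. If $A$ is connected and such an $R$ exists, then $A$ is $\cC$-$\Omega$-dualizable.
\end{theorem}
\begin{proof}
Duality exchanges dualizable algebras and dualizable coalgebras. By Theorem~\ref{thm:keidar} and Corollary~\ref{cor:fiber}(a), $\Theta$ therefore identifies the fiber functors in (4) with the dualizable $R$ for which $R^\vee$ is coGalois.

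$(1)\Rightarrow(3)$. Let $X\in\cC$. In $\NN$-graded objects of $\cC$, let $S$ be the free commutative algebra on $X$ placed in weight one, and let $\cC'$ be its category of modules. The weight one part $\cC'\to\cC$ preserves limits and sends $S\otimes Y$ to $X\otimes Y$. So the Galois conditions for $S\otimes R$ show that $u_X$ and $\gamma_{X\otimes R_a,b}$ are invertible. In particular $R$ is faithful.

Every $R_a$-module $N$ has a bar resolution by free modules, which is split in $\cC$. Both $-\otimes R_b$ and $(-)^{P_{ab}}$ preserve its colimit, so $\gamma_{N,b}$ is invertible. By Lemma~\ref{lem:maps}(a), $R_a[P_{ab}]$ is dualizable.

$(3)\Rightarrow(4)$. By Proposition~\ref{prop:dualizable}, $R$ is dualizable, so $R_b\otimes u_X\simeq u_{R_b\otimes X}$. This map is invertible by Lemma~\ref{lem:maps}(a,b). By faithfulness, $u_X$ is invertible. Now Lemma~\ref{lem:maps}(d) and the Yoneda lemma show that $R^\vee$ is coGalois.

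$(4)\Rightarrow(1)$. Maps in $\CAlg(\PrL)$ preserve dualizable coGalois extensions and their duals. These duals are Galois by Lemma~\ref{lem:maps}(d).

$(4)\Rightarrow(2)$. By the implications already proved, all $u_X$ and $\gamma_{N,b}$ are invertible. Since $R_b\otimes-$ preserves limits, the counit is invertible by Lemma~\ref{lem:maps}(c).

$(2)\Rightarrow(3)$. Invertibility of the unit gives (G1) and faithfulness. The counit at $a_*N$ has components $\gamma_{N,b}$. Its invertibility gives (G2), and then dualizability by Lemma~\ref{lem:maps}(a).

Finally, let $A=\BG$. An object of a limit of symmetric monoidal categories is dualizable if its components are. So (2) and (3) imply that $\one[G]$ is dualizable.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $\cB\in\CAlg(\PrL)$, and form $\triv_A$ in $\cB^A$. Suppose that $F^A(\triv_A)$ is Galois for every $\cB$-algebra map $F\colon\cB^A\to\cC$. Then $A$ is $\cB$-$\Omega$-dualizable.
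\end{corollary}
\begin{proof}
For $c\in A$, the local system $R=\triv_c$ in $\cB$ satisfies (1). So $R_c[P_{cb}]$ is dualizable over $R_c=\one^{P_{cc}}$. Base change along evaluation at the constant loop shows that $\one[P_{cb}]$ is dualizable.
\end{proof}

\section{Galois theory and \texorpdfstring{$t$}{t}-structures}\label{sec:t}

Let $\cC$ be a $t$-category. By Theorem~\ref{thm:A}, descent fails for every non-dualizable group. We show that it survives on truncated objects, and that this is enough to recover a coGalois extension. We will often use that $\hom(Y,X)\in\cC_{\le n-m}$ for $Y\in\cC_{\ge m}$ and $X\in\cC_{\le n}$.

\subsection{Duality against truncated objects}

\begin{example}\label{ex:finite-type}
Let $Y=\bigoplus_{n\ge0}Y_n$, with $Y_n$ dualizable and $n$-connective. For $X\in\cC_{\le c}$ we have $Y_n^\vee\otimes X\in\cC_{\le c-n}$, so the sum of these objects is also their product. Applying this to $X$ and to $\one$ shows that $Y$ is $t$-dualizable.

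If $\cC$ is a $\cD(\ZZ)$-algebra, then $\one[P]\simeq\bigoplus_n\Sigma^n\,\one\otimes H_n(P;\ZZ)$. So $\one[P]$ is $t$-dualizable when each $H_n(P;\ZZ)$ is finitely generated. For $\cC=\cD(\Lambda)$ with $\Lambda$ Noetherian, it suffices that each $H_n(P;\Lambda)$ be finitely generated. Indeed, the summands then have finitely generated homotopy and finite Tor-amplitude, so they are perfect.
\end{example}

\begin{definition}
A Tor-bounded object $Z$ is \emph{$t$-codualizable} if:
\begin{enumerate}[label=(\roman*)]
\item $Z\otimes-$ preserves limits of diagrams in $\cC_{\le0}$.
\item $Z\otimes\hom(W,X)\to\hom(W,Z\otimes X)$ is invertible for $W$ bounded below and $X$ truncated.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:t-duality}
The functor $(-)^\vee$ is a symmetric monoidal anti-equivalence from $t$-dualizable objects to $t$-codualizable objects.
\end{proposition}
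\begin{proof}
If $Y$ is $t$-dualizable, then $Y^\vee\otimes-$ agrees with $\hom(Y,-)$ on truncated objects, so $Y^\vee$ is $t$-codualizable. If $Y'$ is also $t$-dualizable, then $Y^\vee\otimes Y'^\vee\otimes X\simeq\hom(Y\otimes Y',X)$ for truncated $X$, including $X=\one$. So $t$-dualizable objects are closed under tensor products, and the lax symmetric monoidal functor $(-)^\vee$ is strong on them.

Let $Z$ be $t$-codualizable. On $\cC_{\le n}$, the functor $\Map(\one,Z\otimes-)$ is accessible and preserves limits. It is thus corepresented by an object $Y_n$, with universal element $\eta_n\colon\one\to Z\otimes Y_n$. By left completeness there is an object $LZ$ with $\tau_{\le n}LZ\simeq Y_n$ compatibly. It is bounded below, since Tor-boundedness gives $Y_n=0$ for $n\ll0$. Left completeness also shows that $Y\mapsto\Map(Y,-)$, with values in functors on truncated objects, is fully faithful. Hence $L$ is a functor, and $L(Y^\vee)\simeq Y$ naturally for $t$-dualizable $Y$.

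For $W$ bounded below and $X$ truncated, (ii) gives
\[
\Map(W,\hom(LZ,X))\simeq\Map(\one,Z\otimes\hom(W,X))\simeq\Map(W,Z\otimes X).
\]
By right completeness this comes from a natural isomorphism $\theta_X\colon\hom(LZ,X)\to Z\otimes X$. In particular $(LZ)^\vee\simeq Z$, naturally in $Z$.

It remains to see that $LZ$ is $t$-dualizable. The restriction of $\theta_X$ to $\hom(Y_n,X)$ is given by $\eta_n$ followed by evaluation. Therefore the composite
\[
(LZ)^\vee\otimes X\longrightarrow\hom(LZ,X)\xrightarrow{\ \theta_X\ }Z\otimes X
\]
agrees with the isomorphism $\theta_\one\otimes X$ on each $Y_n^\vee\otimes X$. Since $\one$ is truncated, $(LZ)^\vee\simeq\colim_nY_n^\vee$. So the two maps agree on homotopy objects, and the composite is invertible.
\end{proof}

\subsection{Truncated descent}

For the rest of this section, assume that every $\one[P_{ab}]$ is $t$-dualizable.

\begin{lemma}\label{lem:tot}
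Let $\BG$ be a component of $A$, let $M\in\cC^{\BG}$ be truncated, and let $Z$ be Tor-bounded. Then $Z\otimes M^{hG}\simeq(Z\otimes M)^{hG}$.
\end{lemma}
\begin{proof}
We have $M^{hG}\simeq\operatorname{Tot}(M^{G^\bullet})$. The comparison $Z\otimes M^{G^n}\to(Z\otimes M)^{G^n}$ is invertible, as both sides are $Z\otimes M\otimes\one^{G^n}$. So the comparison is invertible on each partial totalization $\operatorname{Tot}_m$. For a cosimplicial object of $\cC_{\le c}$, the fiber of $\operatorname{Tot}\to\operatorname{Tot}_m$ lies in $\cC_{\le c-m}$. Since $Z$ is Tor-bounded, the fiber of the map in the statement lies in $\cC_{\le n}$ for every $n$, and so vanishes.
\end{proof}

\begin{proposition}\label{prop:t-descent}
Let $R\in\Gal_A^{\mathrm b}(\cC)$. Then $u_X$ and $\gamma_{N,b}$ are invertible for truncated $X$ and $N$. The counit $A_*M\otimes R_b\to M_b$ is invertible for every $M\in\Mod_R(\cC^A)$ with truncated values.
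\end{proposition}
\begin{proof}
Since $R_a$ is truncated, $R_a^{P_{ab}}\simeq R_a\otimes\one^{P_{ab}}$. By Lemma~\ref{lem:maps}(a), $\gamma_{N,b}$ is then the isomorphism $N\otimes\one^{P_{ab}}\to N^{P_{ab}}$.

For the counit, Lemma~\ref{lem:maps}(c) reduces us to showing that $R_b\otimes-$ preserves the limit of $M$. Write $A=\BG\sqcup A'$ with $b\in\BG$. By (G1), $\one\simeq R_b^{hG}\times\lim_{A'}R$. The idempotent of the first factor acts as the identity on $R_b$, and as zero on modules over the second factor. So both $R_b\otimes\lim_{A'}M$ and $\lim_{A'}(R_b\otimes M)$ vanish. Lemma~\ref{lem:tot} handles $\BG$.

By the triangle identity, $R_b\otimes u_X$ is now invertible for truncated $X$ and all $b$. We conclude by faithfulness.
\end{proof}

\subsection{Classification of Tor-bounded extensions}

\begin{theorem}\label{thm:t}
The map $\Theta$ identifies the anima of fiber functors $F$ such that every $F(a_!\one)$ is bounded below with $\Gal_A^{\mathrm b}(\cC)$. If $\one$ is compact, every fiber functor has this property.
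\end{theorem}
\begin{proof}
Let $Q$ be a coGalois extension with bounded below values. These are $t$-dualizable by Corollary~\ref{cor:fiber}(b), so $Q^\vee$ has Tor-bounded values. It is Galois by Lemma~\ref{lem:maps}(d) with $X=\one$, and faithful by Corollary~\ref{cor:fiber}(c).

Conversely, let $R\in\Gal_A^{\mathrm b}(\cC)$. Take a diagram $(X_i)$ in $\cC_{\le0}$, a truncated $X$ and a bounded below $W$. The $R$-modules
\[
\lim_i(A^*X_i\otimes R),\qquad \hom(A^*W,A^*X\otimes R)
\]
have truncated values. By Proposition~\ref{prop:t-descent}, their limits over $A$ are $\lim_iX_i$ and $\hom(W,X)$, and their counits are invertible. This says that each $R_b$ is $t$-codualizable.

By Proposition~\ref{prop:t-duality}, $R\simeq Q^\vee$ for a local system $Q$ of $t$-dualizable coalgebras, unique up to contractible choice. By Lemma~\ref{lem:maps}(d) and Proposition~\ref{prop:t-descent}, the coGalois maps of $Q$ are inverted by $\hom(-,X)$ for all truncated $X$. They are thus invertible, by left completeness. Theorem~\ref{thm:keidar} and Corollary~\ref{cor:fiber}(a) now give the first assertion.

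Suppose that $\one$ is compact. Then $F_!\one$ is compact in $\cC^A$, because $F$ preserves colimits. It is therefore a retract of one of its pointwise connective covers. So $Q_a\simeq a^*F_!\one$ is bounded below.
\end{proof}

\section{Galois extensions of Noetherian rings}\label{sec:noeth}

We now prove Theorem~\ref{thm:C}, in three steps. In Section~\ref{sec:ranks} we show that (G2) forces the group to be of finite type over a field. In Section~\ref{sec:artin} we bound the extension over an Artinian base. In Section~\ref{sec:induction} we conclude by Noetherian induction.

\subsection{Ranks and finite type}\label{sec:ranks}

Let $k$ be a field, $\Lambda$ a commutative algebra in $\cD(k)$, and $\Lambda\to\kappa$ a map to a field. Let $G$ be an $\mathbb E_1$-group acting on a commutative $\Lambda$-algebra $R$. We assume only that
\[
R\otimes R\iso R^G\qquad\text{and}\qquad V:=\pi_*(\kappa\otimes R)\ne0 .
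\]
Tensor products of $\Lambda$-modules are taken over $\Lambda$. Elements, ideals and linear maps are homogeneous, and we suppress Koszul signs.

The graded-commutative $\kappa$-algebra $V$ is a module algebra over the Hopf algebra $H=H_*(G;k)$. We write $\sum g'\otimes g''$ for the coproduct of $g\in H$, and $S$ for the antipode. Let $G^\circ$ be the identity component and $H^\circ=H_*(G^\circ;k)$. Functionals on $H^\circ$ are extended by zero to the other components. Put $E=V\otimes_\kappa V$, and let
\[
\beta\colon E\longrightarrow\Hom_k(H,V),\qquad\beta(x\otimes y)(h)=x\cdot hy .
\]
Tensoring with $\kappa$ need not preserve limits, so $\beta$ is not obviously bijective. However, let $C$ be a perfect $\Lambda$-module with a map to $\kappa$, and put $V^C=\pi_*(C\otimes R)$. Then (G2) gives a map
\begin{equation}\label{eq:iota}
\iota\colon\Hom_k(H,V^C)\cong\pi_*(C\otimes R\otimes R)\longrightarrow E,
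\end{equation}
and $\beta\iota$ is induced by $V^C\to V$. The maps $\iota$ are natural in $C$. They carry convolution, formed with the products $V^C\otimes_kV^{C'}\to V^{C\otimes C'}$, to multiplication in $E$.

Fix a graded field $K$ which is a quotient of $V$, and write $\overline v$ for the image of $v$. For $f\in\Hom_k(H,V)$ consider the matrix
\[
\widetilde f(g,h)=\sum\overline{g'\,f(S(g'')h)}\in K,\qquad g,h\in H,
\]
and let $\rk f$ be its rank over $K$. We use the same notation for $f$ with values in $V^C$. If $f=\beta(x\otimes y)$ then $\widetilde f(g,h)=\overline{gx}\cdot\overline{hy}$. Since rank is subadditive, \eqref{eq:iota} shows that
\begin{equation}\label{eq:finite-rank}
\rk f<\infty\qquad\text{for every }f\in\Hom_k(H,V^C).
\end{equation}

\begin{lemma}\label{lem:baire}
Fix $C$ and a degree $d$. There is a finite-dimensional graded subspace $H'\subseteq H$ such that the ranks of the maps $f\in\Hom_k(H,V^C)_d$ vanishing on $H'$ are bounded.
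\end{lemma}
\begin{proof}
A basis of $H$ exhibits $\Hom_k(H,V^C)_d$ as a product of discrete groups. This is a Baire space, as a decreasing sequence of cylinder sets has nonempty intersection. The sets $\{\rk f\le r\}$ are closed, since each minor depends on finitely many coordinates. By~\eqref{eq:finite-rank} they cover, so one of them contains a coset of a basic open subgroup. On that subgroup the rank is at most $2r$.
\end{proof}

\begin{proposition}\label{prop:finite-type}
Each $H_n(G;k)$ is finite-dimensional.
\end{proposition}
\begin{proof}
Take $C=\Lambda$, and regard $\phi\in H^d(G;k)$ as a function with values in $k\cdot1$. Its matrix is $\phi(S(g)h)$. By~\eqref{eq:finite-rank} and Lemma~\ref{lem:baire}, the rank is finite on $H^d(G;k)$ and bounded on a subspace of finite codimension. So it is bounded on $H^d(G;k)$.

The indicator function of $G^\circ$ has the identity matrix on $\pi_0G$ as a submatrix, so $\pi_0G$ is finite. Suppose that $n>0$ is minimal with $H_n^\circ$ infinite-dimensional. The decomposables of $H_n^\circ$ are finite-dimensional, so there are infinitely many independent primitive classes $x_1,x_2,\ldots\in H^n(G^\circ;k)$. The coproduct of $\sum_{i\le r}x_{2i-1}x_{2i}$ has the component
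\[
\sum_{i\le r}\big(x_{2i-1}\otimes x_{2i}\pm x_{2i}\otimes x_{2i-1}\big)
\]
in bidegree $(n,n)$, which has rank $2r$. This contradicts the bound for $d=2n$.
\end{proof}

\subsection{Artinian bases}\label{sec:artin}

We keep this notation. In addition, assume that $\Lambda$ is connective, that $\pi_0\Lambda=\kappa$, and that $\pi_*\Lambda$ is finite-dimensional over $\kappa$. Our goal is to show that $V_n=0$ for $n>0$.

The $\Lambda$-module $\kappa$ has a cell structure with finitely many cells in each degree. So $\kappa=\colim_{\alpha\in\NN}C_\alpha$ with $C_\alpha$ perfect. Writing $V^\alpha=V^{C_\alpha}$, we have
\begin{equation}\label{eq:colim}
V=\colim_\alpha V^\alpha,\qquad E=\colim_\alpha\Hom_k(H,V^\alpha).
\end{equation}
After reindexing, we fix maps $C_\alpha\otimes C_\alpha\to C_{\alpha+1}$ over $\kappa$.

By Proposition~\ref{prop:finite-type}, $H^*=H^*(G;k)$ is a Hopf algebra, and $\Hom_k(H,M)_d=\prod_mM_{d+m}\otimes_kH^m$ for a graded vector space $M$. Call $M$ \emph{sparse} if, for each $d$, only finitely many factors of this product are nonzero.

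\begin{lemma}\label{lem:sparse-K}
The image of $V^\alpha$ in $K$ is sparse.
\end{lemma}
\begin{proof}
Suppose not. Then there are a degree $d$, integers $m_n\to\infty$, elements $v_n\in V^\alpha_{d+m_n}$ with $\overline{v_n}\ne0$, and nonzero classes $\phi_n\in H^{m_n}(G^\circ;k)$. We restrict all matrices to $H^\circ$.

Let $r(\phi)$ be the dimension of the span of the translates $\phi(g\,-)$, for $g\in H^\circ$. The columns of the matrix of $v_n\phi_n$ are those of $\phi_n$, multiplied by the convolution unit $g\mapsto\overline{gv_n}$. So this matrix has rank $r(\phi_n)$, and $\sup_nr(\phi_n)$ is finite by Lemma~\ref{lem:baire}. Choose the data $(d,m_n,v_n,\phi_n)$ so that this supremum is minimal.

Let $g\in H^\circ$ have positive degree. Then $r(\phi_n(g\,-))<r(\phi_n)$, because the translates of $\phi_n(g\,-)$ are translates of $\phi_n$ of smaller cohomological degree. Hence $\phi_n(g\,-)=0$ for almost all $n$. Otherwise, these classes and the same $v_n$ would contradict minimality. Passing to a subsequence, we may therefore assume that
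\[
m_{n+1}>2m_n>0,\qquad \phi_{n+1}(g\,-)=0\ \text{ for }0<|g|\le m_n .
\]

Put $\psi_i=\phi_{2i-1}\phi_{2i}$ and $w_i=v_{2i-1}v_{2i}\in V^{\alpha+1}$. The coproduct of $\psi_i$ has the component $\phi_{2i-1}\otimes\phi_{2i}$ in bidegree $(m_{2i-1},m_{2i})$. So we can choose $g_i,h_i\in H^\circ$ of these degrees with $\psi_i(S(g_i)h_i)\ne0$. The infinite sum $f=\sum_lw_l\psi_l$ lies in $\Hom_k(H,V^{\alpha+1})_{2d}$, and
\[
\widetilde f(g_i,h_j)=\sum_l\sum\overline{g_i'w_l}\;\psi_l(S(g_i'')h_j).
\]
The $l$-th term vanishes unless $m_{2j}\le m_{2l-1}+m_{2l}\le m_{2i-1}+m_{2j}$. For $i\le j$ this forces $i=j=l$, and the entry is then $\overline{w_i}\,\psi_i(S(g_i)h_i)\ne0$. So $\widetilde f$ has an infinite triangular submatrix with nonzero diagonal, contradicting~\eqref{eq:finite-rank}.
\end{proof}

Let $H$ act on functions by $(hf)(g)=f(gh)$, and let $D=H^*\#H$ be the smash product. It acts on each $\Hom_k(H,V^\alpha)$, and so on $E$. There $H$ acts on the second tensor factor, and $H^*$ acts through a ring map $H^*\to E$.

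Call an $H$-module \emph{torsion} if each element is killed by $H_m$ for $m\gg0$. A torsion $D$-module $T$ is a Hopf module over $H^*$. The fundamental theorem of Hopf modules~\cite[Theorem~4.1.1]{Swe}, in its graded form, says that the action gives an isomorphism of $D$-modules
\begin{equation}\label{eq:hopf}
T^H\otimes_kH^*\iso T,
\end{equation}
where $T^H$ denotes the invariants and $D$ acts on the factor $H^*$.

\begin{lemma}\label{lem:sparse-V}
The image of $V^\alpha$ in $V$ is sparse. In particular, $V$ is a torsion $H$-module.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sparse-K}, the function $h\mapsto\overline{hv}$ vanishes in large degrees for each $v\in V$. This defines an $H$-equivariant $\kappa$-algebra map $V\to K\otimes_kH^*$. Applying it to the second factor gives an equivariant ring map
\[
\sigma\colon E\longrightarrow T=V\otimes_\kappa K\otimes_kH^* .
\]
We make $T$ a torsion $D$-module by letting $H^*$ act through $\sigma$. Then $T^H=V\otimes_\kappa K$. In the coordinates~\eqref{eq:hopf}, we have $\sigma\iota(v\phi)=(v\otimes1)\otimes\phi$ for $v\in V^\alpha$ and $\phi\in H^*$.

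Elements of the degree zero part $D_0$ preserve each $H^m$. For $m\ne m'$, some $\theta\in D_0$ is zero on $H^m$ and the identity on $H^{m'}$. Indeed, any linear endomorphism $t$ of $H^*$ satisfies
\[
t(\phi)=\sum\phi'\cdot(S*t)(\phi'')=\sum_i(S*t)(h^i)\cdot(h_i\phi),
\]
where $*$ is convolution and $h_i,h^i$ are dual bases. In a bounded range of degrees, only finitely many $i$ contribute.

Suppose that the lemma fails in degree $d$. Let $\Sigma$ be the infinite set of $m$ such that $H^m\ne0$ and $V^\alpha_{d+m}$ has nonzero image in $V$. The \emph{support} of $p\in D_0$ is the set of $m\in\Sigma$ with $pH^m\ne0$. We construct elements $p_n$ of infinite support, starting from $p_0=1$. Given $p_n$, choose $m\ne m'$ in its support and $\theta$ as above. One of $p_n\theta$ and $p_n(1-\theta)$ has infinite support, and we call it $p_{n+1}$. It kills $H^{m_n}$ for some $m_n\in\{m,m'\}$. The supports decrease, so the $m_n$ are distinct.

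Choose $v_n\in V^\alpha_{d+m_n}$ with nonzero image in $V$, and $\phi_n\in H^{m_n}$ with $p_n\phi_n\ne0$. Put
\[
f=\sum_nv_n\,p_n\phi_n\in\Hom_k(H,V^\alpha)_d .
\]
The sum of the terms with $n>N$ lies in the image of $p_{N+1}$, which kills $T^H\otimes H^{m_N}$. Therefore the component of $\sigma\iota(f)$ in $T^H\otimes H^{m_N}$ is $(v_N\otimes1)\otimes p_N\phi_N\ne0$. This holds for all $N$, which is impossible in the direct sum $T$.
\end{proof}

Put $U=V^H$. Since $E$ is now torsion, \eqref{eq:hopf} gives an isomorphism of $V\otimes_\kappa U$-modules
\begin{equation}\label{eq:E}
(V\otimes_\kappa U)\otimes_kH^*\iso E .
\end{equation}
We will show that $U=\kappa$. When $\Lambda=\kappa$ this is immediate, because $\beta$ is then injective.

\begin{lemma}\label{lem:local}
The graded ring $U$ is local. Its maximal ideal $\fn$ is nilpotent, its residue field $\ell$ is finite over $\kappa$, and $V$ is a free $U$-module.
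\end{lemma}
\begin{proof}
We first show that $I=\ker\beta$ is nilpotent. Let $J$ be the fiber of $\Lambda\to\kappa$. It is $1$-connective, so $J^{\otimes N}\to\Lambda$ is null for some $N$.

Represent an element of $I$ by $f\in\Hom_k(H,V^\alpha)$. Each restriction $f|_{H_m}$ dies at a finite stage of~\eqref{eq:colim}. So we may delete finitely many of them without changing $\iota(f)$. The module $\kappa\otimes C_\alpha$ is a finite sum of shifts of $\kappa$, and each component of $C_\alpha\to\kappa\otimes C_\alpha$ factors through a shift of some $C_{\alpha'}$. By Lemma~\ref{lem:sparse-V}, the image of $V^\alpha$ in $\pi_*(\kappa\otimes C_\alpha\otimes R)$ is therefore sparse. We may thus assume that all values of $f$ vanish there, and hence lift to $\pi_*(J\otimes C_\alpha\otimes R)$. A convolution of $N$ such functions is zero. So $I^N=0$.

The kernel of $U\otimes_\kappa U\to U$ lies in $I$. Let $\fn\subset U$ be a maximal graded ideal, with quotient $\ell$. Mapping to $\ell\otimes_\kappa U$ shows that $\fn^N=0$, so $U$ is local. The kernel $I_\ell$ of $\ell\otimes_\kappa\ell\to\ell$ also satisfies $I_\ell^N=0$. Considering $x\otimes1-1\otimes x$, we see that $\ell$ is algebraic over $\kappa$, and in particular lies in degree zero.

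Let $\ell'\subsetneq\ell''$ be finite subextensions, and let $t\ne0$ lie in the last nonzero power $I_{\ell'}^n$. The annihilator of $t$ is $I_{\ell'}$. By flatness, its annihilator in $\ell''\otimes_\kappa\ell''$ is the ideal generated by $I_{\ell'}$, which is strictly smaller than $I_{\ell''}$. So $I_{\ell''}^{n+1}\ne0$. Chains of finite subextensions therefore have bounded length, and $\ell/\kappa$ is finite.

Finally, \eqref{eq:E} shows that $E=V\otimes_\kappa V$ is free over $1\otimes U$. So $V$ is projective over $U$, and hence free.
\end{proof}

\begin{lemma}\label{lem:invariants}
We have $U=\kappa$.
\end{lemma}
\begin{proof}
Regard $E$ as a free $U$-module through the first factor. Choose $0\ne s\in U$ with $s\fn=0$. For $z\in E$, we then have $sz=0$ if and only if $z\in\fn E$. For $\Sigma\subseteq\NN$, keeping only the restrictions of a function to the $H_m$ with $m\in\Sigma$ defines, by~\eqref{eq:colim}, a $U$-linear operator $e_\Sigma$ on $E$.

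Suppose that $u\in U\setminus\kappa$. Then $y=1\otimes u-u\otimes1$ satisfies $\beta(y)=0$ and $sy\ne0$. Write $y=\iota(f)$, and lift $s$ to a finite stage. Each $sf|_{H_m}$ dies at a finite stage, and these stages are unbounded because $sy\ne0$. Choose an infinite set $\Sigma_0$ along which they tend to infinity. Then
\[
e_\Sigma y\notin\fn E\ \text{ for infinite }\Sigma\subseteq\Sigma_0,\qquad e_\Sigma y=0\ \text{ for finite }\Sigma .
\]

There are uncountably many infinite subsets $\Sigma\subseteq\Sigma_0$ with pairwise finite intersections. Applying the operators $e_\Sigma$ shows that the corresponding elements $e_\Sigma y$ are linearly independent. So $\dim_\kappa V$ is uncountable. Base change of~\eqref{eq:E} along $V\to K$ shows that $\dim_\kappa U$ is uncountable too. By Lemma~\ref{lem:local}, so is $\dim_\ell\fn/\fn^2$.

Take uncountably many $a\in\fn$ which are independent in $\fn/\fn^2$. Lift each to a stage $V^\alpha$ at which $s$ and $f$ are defined. Then $sa$ dies at some stage $V^{\alpha'}$. There are only countably many triples $(|a|,\alpha,\alpha')$, so infinitely many elements $a_1,a_2,\ldots$ share one. Partition $\Sigma_0$ into infinite sets $\Sigma_1,\Sigma_2,\ldots$, and put
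\[
z=\iota\Big(\sum_n\sum_{m\in\Sigma_n}a_nf|_{H_m}\Big).
\]
All the products $sa_nf(h)$ vanish in $V^{C_{\alpha'}\otimes C_\alpha}$, so $sz=0$. Hence $z\in\mathfrak aE$ for a finitely generated ideal $\mathfrak a\subseteq\fn$, and so $a_ne_{\Sigma_n}y=e_{\Sigma_n}z\in\mathfrak aE$. Since $e_{\Sigma_n}y$ has a unit coordinate in a $U$-basis of $E$, we get $a_n\in\mathfrak a$ for all $n$. But $\mathfrak a$ has finite-dimensional image in $\fn/\fn^2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:artin}
We have $V_n=0$ for $n>0$.
\end{proposition}
\begin{proof}
By~\eqref{eq:E} and Lemma~\ref{lem:invariants}, there is an isomorphism of graded $H$-modules $K\otimes_\kappa V\cong K\otimes_kH^*$. Taking $H^\circ$-invariants shows that $V^{H^\circ}$ has finite dimension $|\pi_0G|$. For $v\ne0$, the module $H^\circ v$ is bounded above by Lemma~\ref{lem:sparse-V}, and its top degree lies in $V^{H^\circ}$. So $V$ is bounded above. The graded field $K$ is then concentrated in degree zero, and the same isomorphism gives the claim.
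\end{proof}

\subsection{The classification}\label{sec:induction}

From now on, $\Lambda$ is an ordinary Noetherian commutative ring.

\begin{proposition}\label{prop:amplitude}
Let $G$ be an $\mathbb E_1$-group with each $H_n(G;\Lambda)$ finitely generated. Let $R\in\CAlg(\cD(\Lambda))^{\BG}$ satisfy \textup{(G2)}. Then $R\otimes\cD(\Lambda)_{\le0}\subseteq\cD(\Lambda)_{\le0}$.
\end{proposition}
\begin{proof}
Call a discrete module $M$ \emph{good} if $R\otimes M\in\cD(\Lambda)_{\le0}$. It suffices to show that all of them are good. Good modules are closed under extensions and filtered colimits. So if some module is not good, there is a prime $\fp$ maximal such that $\Lambda/\fp$ is not good. Every module supported at primes strictly containing $\fp$ is then good. This applies to $\kappa/(\Lambda/\fp)$, where $\kappa$ is the residue field at $\fp$. We will show that $\kappa$ is good. Then $\Lambda/\fp$ is good as well, which is a contradiction.

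Choose generators $x_1,\ldots,x_r$ of $\fp$, and form the derived quotient
\[
\Lambda'=\Lambda\otimes_{\ZZ[x_1,\ldots,x_r]}\ZZ/(\fp\cap\ZZ).
\]
It is a perfect $\Lambda$-module with $\pi_0\Lambda'=\Lambda/\fp$. Its localization $\Lambda'_\fp$ is a commutative algebra over the prime field of $\kappa$, and it satisfies the hypotheses of Section~\ref{sec:artin}. The fiber $N$ of $\Lambda'\to\Lambda'_\fp$ is bounded, with homotopy supported at primes strictly containing $\fp$. So $N\otimes R$ is truncated.

Consider $\gamma_M\colon M\otimes R\to M^G$. It is invertible for $M=\Lambda'\otimes R$, as $\Lambda'$ is perfect. For $M=N\otimes R$ we have $M^G\simeq M\otimes\Lambda^G$ by Example~\ref{ex:finite-type}, so its source and target both vanish at $\fp$. Hence for $M=\Lambda'_\fp\otimes R$ it is invertible after localizing at $\fp$, and its source and target are already $\fp$-local. Thus $\Lambda'_\fp\otimes R$ satisfies (G2) over $\Lambda'_\fp$. Either $\kappa\otimes R=0$ or Proposition~\ref{prop:artin} applies, and in both cases $\kappa$ is good.
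\end{proof}

We will use that an object of $\cD(\Lambda)$ vanishes if its tensor product with every residue field does~\cite[Lemma~2.12]{Nee}.

\begin{theorem}\label{thm:noetherian}
Assume that $A=A_{\mathrm{ft}}$, or that $\Lambda$ contains a field. Then every $A$-Galois extension $R$ in $\cD(\Lambda)$ vanishes outside $A_{\mathrm{ft}}$, has Tor-amplitude at most $0$, and is faithful. Moreover,
\[
\Theta\colon\Fib_{A_{\mathrm{ft}}}(\cD(\Lambda))\iso\Gal_A(\cD(\Lambda)).
\]
\end{theorem}
\begin{proof}
Suppose that $\Lambda$ contains a field $k$ and that $R_a\ne0$. Then $\kappa\otimes R_a\ne0$ for some residue field $\kappa$, so $a\in A_{\mathrm{ft}}$ by Proposition~\ref{prop:finite-type}. Extension by zero therefore identifies $A_{\mathrm{ft}}$-Galois extensions with $A$-Galois extensions. So we may assume $A=A_{\mathrm{ft}}$ in both cases.

The bound on Tor-amplitude is Proposition~\ref{prop:amplitude}. By (G1), $\Lambda$ is the product of the rings $R_a^{h\Omega_aA}$ over $\pi_0A$. Since $\Lambda$ is Noetherian, $R$ vanishes on all but finitely many components. For any prime $\fp$, the algebra $\Lambda'_\fp$ constructed above is Tor-bounded, so Lemma~\ref{lem:tot} gives
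\[
\lim_a(\Lambda'_\fp\otimes R_a)\simeq\Lambda'_\fp\ne0 .
\]
As $\Lambda'_\fp$ is a finite extension of shifts of $\kappa(\fp)$, we get $\kappa(\fp)\otimes R_a\ne0$ for some $a$. If $R_a\otimes X=0$ for all $a$, it follows that $\kappa(\fp)\otimes X=0$ for all $\fp$, and hence $X=0$. So $R$ is faithful.

Thus every Galois extension lies in $\Gal_A^{\mathrm b}(\cD(\Lambda))$. We conclude by Theorem~\ref{thm:t} and Example~\ref{ex:finite-type}.
\end{proof}

\subsection{Counterexamples}\label{sec:counter}

Over a field, Theorem~\ref{thm:C} shows that there are no $\mathrm B\ZZ$-Galois extensions, although there are fiber functors. In the next two examples the trivial extensions are Galois, so $\Theta$ does take values in $\Gal_A(\cC)$ by Corollary~\ref{cor:fiber}(c).

\begin{example}
Let $\cC=\cD(\ZZ_p)$, $G=K(\QQ,1)$ and $A=\BG$, so that $A_{\mathrm{ft}}=\emptyset$. Since $\ZZ_p$ is derived $p$-complete, $\ZZ_p^G\simeq\ZZ_p$. The trivial extension is thus the constant local system $\ZZ_p$. It is a faithful Galois extension with contractible automorphism anima.

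On the other hand, $G$ acts on the fiber functor $a^*$, inducing translation on $a^*a_!\one=\ZZ_p[G]$. The Hurewicz map $\pi_1G=\QQ\to\pi_1\ZZ_p[G]=\QQ_p$ is injective, so $\pi_2(\Fib_A(\cC),a^*)\ne0$. Hence $\Theta$ is not a monomorphism.
\end{example}

\begin{example}
Let $A=K(\ZZ,3)$ and $G=\Omega A$, and let $\cC$ be the category of modules over $\Lambda=\QQ^A$. The homotopy of $\Lambda$ is an exterior algebra on a class of degree $-3$. We have $\Lambda^G\simeq\Lambda\otimes_\QQ\QQ^G$, so the trivial extension is Galois by the K\"unneth theorem.

Let $R_a=\QQ$, viewed as a $\Lambda$-algebra by evaluation at $a$. This is a Galois extension by the Eilenberg--Moore theorem (compare~\cite[Proposition~5.6.3]{Rog}). It is faithful because $\Lambda$ is an extension of $R_a$ by $\Sigma^{-3}R_a$.

Suppose that $R\simeq Q^\vee$ with $Q$ coGalois. Since $\hom_\Lambda(-,\Lambda)\simeq\Sigma^{-3}\hom_\QQ(-,\QQ)$, we get $Q_a\simeq\Sigma^{-3}R_a$. Then $Q_a[G]$ is bounded below, while $Q_a\otimes_\Lambda Q_a\simeq\Sigma^{-6}\QQ^G$ is not. So $R$ is not in the image of $\Theta$.
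\end{example}

\begin{thebibliography}{BMCSY23}

\bibitem[BCSY24]{BCSY} T.~Barthel, S.~Carmeli, T.~M.~Schlank and L.~Yanovski, \emph{The chromatic Fourier transform}, Forum Math. Pi 12 (2024).

\bibitem[BMCSY23]{BMCSY} S.~Ben-Moshe, S.~Carmeli, T.~M.~Schlank and L.~Yanovski, \emph{Descent and cyclotomic redshift for chromatically localized algebraic $K$-theory}, arXiv:2309.07123.

\bibitem[Bet11]{Bet} S.~Betley, \emph{Algebraic extensions of an Eilenberg--MacLane spectrum}, arXiv:1111.7220.

\bibitem[Cha60]{Cha} S.~U.~Chase, \emph{Direct products of modules}, Trans. Amer. Math. Soc. 97 (1960), 457--473.

\bibitem[CHR65]{CHR} S.~U.~Chase, D.~K.~Harrison and A.~Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. 52 (1965), 15--33.

\bibitem[DM82]{DM} P.~Deligne and J.~S.~Milne, \emph{Tannakian categories}, in Hodge Cycles, Motives, and Shimura Varieties, Lecture Notes in Math. 900, Springer, 1982, 101--228.

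\bibitem[Kei26a]{Kei} S.~Keidar, \emph{Representability of Galois extensions}, arXiv:2611.19411.

\bibitem[Kei26b]{Kei2} S.~Keidar, \emph{Chromatic Galois theory}, arXiv:2612.36482.

\bibitem[Mat16]{Mat} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016), 403--541.

\bibitem[MM15]{MM} A.~Mathew and L.~Meier, \emph{Affineness and chromatic homotopy theory}, J. Topol. 8 (2015), 476--528.

\bibitem[Nee92]{Nee} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992), 519--532.

\bibitem[Rog08]{Rog} J.~Rognes, \emph{Galois extensions of structured ring spectra. Stably dualizable groups}, Mem. Amer. Math. Soc. 192 (2008), no.~898.

\bibitem[Swe69]{Swe} M.~E.~Sweedler, \emph{Hopf algebras}, W.~A.~Benjamin, 1969.

\bibitem[ZH79]{ZH} B.~Zimmermann-Huisgen, \emph{Rings whose right modules are direct sums of indecomposable modules}, Proc. Amer. Math. Soc. 77 (1979), 191--197.

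\end{thebibliography}

\end{document}
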